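\documentclass{article}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\e}{\mathbf{e}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}

\title{Magnetic geodesic and sub-Riemannian flows on $V_{n,r}$ and an integrable $n$-dimensional rigid body with a gyrostat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jovanovi\'c proved that the contact magnetic flows of invariant metrics on the Stiefel variety $V_{n,2}$ are integrable. We show that integrability persists on every homogeneous bundle over $V_{n,2}$ whose fibre has a complete family of polynomial integrals. For each rank $r$ and each $SO(n)$--invariant magnetic field on $V_{n,r}$, this gives a family of Riemannian and sub-Riemannian metrics with Liouville integrable flows. For $r=2$ it is his family. It also gives an $n$-dimensional Zhukovskiy--Volterra gyrostat whose gyrostatic momentum does not commute with the mass tensor. In higher rank the metric has to be restricted: for $r\ge3$ and almost every invariant metric, no invariant magnetic field yields a flow that is Liouville integrable by integrals polynomial in momenta.\footnote{{\sc msc:} 37J35, 37J30, 53D25, 53C17, 70E40. {\sc keywords:} magnetic flows; Stiefel varieties; Liouville and noncommutative integrability; Zhukovskiy--Volterra gyrostat; monodromy.}
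\end{abstract}

\section{Introduction}

The Stiefel variety $V_{n,r}=SO(n)/SO(n-r)$, $r\le n-1$, consists of the orthonormal $r$-frames in $\R^n$:
\[
V_{n,r}:\qquad \langle \e_i,\e_j\rangle=\delta_{ij},\qquad 1\le i,j\le r.
\]
A skew-symmetric $r\times r$ matrix $\varepsilon$ defines on it the $SO(n)$--invariant magnetic field
\[
\sigma_\varepsilon=\sum_{i<j}\varepsilon_{ij}\,d\e_i\wedge d\e_j .
\]
For $r=2$ this is $\eta\,d\alpha$, where $\alpha=\langle\e_1,d\e_2\rangle$ is the standard contact form and $\eta=\varepsilon_{12}$.

Jovanovi\'c \cite[Theorems 1 and 2]{Jo} proved that the magnetic flows of invariant Riemannian and sub-Riemannian metrics on $(V_{n,2},\eta\,d\alpha)$ are completely integrable. His argument uses the fact that $V_{n,2}$ has complexity one: after reduction by $SO(n)$ a single degree of freedom remains, so that the energy and the Noether integrals suffice. He points out that the argument does not extend to a generic metric when $r>2$. Indeed, for $n\ge 2r$ the reduced system has $r(r-1)/2$ degrees of freedom. This leaves two questions:
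\begin{itemize}
\item Is the rank two theorem a case of a theorem valid for all ranks and all invariant magnetic fields?
\item Can all invariant metrics be allowed when $r\ge3$?
\end{itemize}

We answer both. We construct commuting polynomials on $so(n)$ that lift each of the systems on $V_{n,2}$ to the bundles $SO(n)/K\to V_{n,2}$, $K\subset SO(n-2)$, and prove that the lifted system is integrable whenever the system on the fibre has a complete family of integrals (Theorem \ref{bundle}, Section \ref{secB}). The setting of \cite{Jo} is the one in which the fibre is a point. By induction we obtain, for every $r$ and every invariant magnetic field on $V_{n,r}$, an explicit family of metrics with Liouville integrable flows (Theorem \ref{stiefel}, Section \ref{secS}). The family includes sub-Riemannian structures (Section \ref{secSR}). The answer to the second question is negative: for $r\ge3$ almost every invariant metric fails to be polynomially integrable, whichever invariant magnetic field is chosen (Theorem \ref{generic}, Section \ref{secG}). We do not classify the integrable metrics.

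Without a magnetic field, the Manakov metrics on $V_{n,r}$ are known to be integrable \cite{DGJ09,DGJ15,My,FJ}. Magnetic flows of normal metrics on homogeneous spaces were treated by Bolsinov and Jovanovi\'c \cite{BJ}; see also \cite{JMM}. The closest result subsequent to \cite{Jo} is due to Dragovi\'c, Gaji\'c and Jovanovi\'c \cite[Theorem 6.1]{DGJ26a}, see also \cite{DGJ26b}. They prove the Liouville integrability of a free rigid body in $\R^n$ with a gyrostat whose momentum is a generic matrix commuting with the mass tensor. For $n=3$ and a non-zero gyrostat, this condition forces the body to be axially symmetric. Theorem \ref{stiefel} gives integrable cases, in every dimension, in which the condition fails (Proposition \ref{gyrostat}, Section \ref{secZV}).

Section \ref{sec2} contains the notation and the integrability criterion that we use.

\section{Magnetic flows on homogeneous spaces of $SO(n)$}\label{sec2}

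Let $G=SO(n)$ and $\g=so(n)$, with the scalar product $\langle\xi,\zeta\rangle=-\frac12\tr(\xi\zeta)$. We write $\E_1,\dots,\E_n$ for the standard basis of $\R^n$, $x\wedge y=xy^T-yx^T$, and $\g_M$ for the centralizer of $M\in\g$.

\subsection{The equations of motion}

Let $K\subset G$ be a closed subgroup with Lie algebra $\kk$, and let $\varepsilon\in\g$ be fixed by $\Ad_K$. The form $d\langle\varepsilon,g^{-1}dg\rangle$ descends to an invariant closed form $\sigma_\varepsilon$ on $G/K$. For $n\ge3$ every invariant closed 2-form is obtained in this way, because $H^1(\g)=H^2(\g)=0$.

Write points of $T^*(G/K)=G\times_K\kk^\perp$ as $[g,p]$, and put
\[
M=p+\varepsilon\in\mathcal M:=\varepsilon+\kk^\perp .
\]
The twisted symplectic form $\omega+\sigma_\varepsilon$ pulls back to $d\langle M,g^{-1}dg\rangle$ on $G\times\mathcal M$. Its value on two vectors $(g\xi_1,v_1)$, $(g\xi_2,v_2)$ is
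\begin{equation}\label{form}
\langle v_1,\xi_2\rangle-\langle v_2,\xi_1\rangle-\Lambda_M(\xi_1,\xi_2),
\qquad \Lambda_M(\xi_1,\xi_2):=\langle [M,\xi_1],\xi_2\rangle .
\end{equation}
An $\Ad_K$--invariant polynomial $H(M)$ on $\g$ defines a $G$--invariant Hamiltonian, with the equations
\begin{equation}\label{euler}
\dot g=g\Omega,\qquad \dot M=[M,\Omega],\qquad \Omega=\nabla H(M).
\end{equation}
We call this the system $(G/K,\varepsilon,H)$. It is a magnetic geodesic flow when $H$ is a positive definite quadratic form in $p\in\kk^\perp$. The momentum mapping $\Phi=\Ad_gM$ is conserved, and the bracket of two invariant functions is the restriction to $\mathcal M$ of the Lie--Poisson bracket $\{f,f'\}=-\Lambda_M(\nabla f,\nabla f')$.

\subsection{Complete families of integrals}

For a set $\mathcal F$ of $\Ad_K$--invariant polynomials and $M\in\mathcal M$, let
\[
W_M(\mathcal F)=\{\xi\in\g\mid [M,\xi]\in\kk^\perp,\ \ df([M,\xi])=0\ \text{ for all } f\in\mathcal F\}.
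\]
This is the $\Lambda_M$--orthogonal complement of $\kk+\Span\{\nabla f(M)\mid f\in\mathcal F\}$. We call $\mathcal F$ a \emph{complete family} for $(G/K,\varepsilon,H)$ if $\{H,\mathcal F\}=0$ on $\mathcal M$ and $W_M(\mathcal F)$ is $\Lambda_M$--isotropic for a dense set of $M\in\mathcal M$. The family is \emph{commutative} if $\{\mathcal F,\mathcal F\}=0$ on $\mathcal M$.

The space $\mathcal M$ may consist entirely of singular matrices. For this reason we need the following elementary fact.

\begin{lem}\label{tangent}
Every affine subspace of $\g$ has an open dense set of points $M$ with the following property: if $v$ is tangent to the subspace and $d(\tr M^{2k})(v)=0$ for all $k\geq 1$, then $v\in[M,\g]$.
\end{lem}

\noindent\emph{Proof.}
Take the set on which the number of distinct eigenvalues is maximal. There, locally, $M=\sum\lambda_aP_a$ with smooth distinct eigenvalues $\lambda_a$ and smooth spectral projectors $P_a$. Denote the derivative along $v$ by a dot. Odd powers of $M$ are traceless, so $\sum(\tr P_a)\lambda_a^k\dot\lambda_a=0$ for all $k\ge0$. Hence $\dot\lambda_a=0$ and $v=\sum\lambda_a\dot P_a$. Differentiating $P_a^2=P_a$ gives $P_b\dot P_aP_b=0$ for all $a,b$, so $P_bvP_b=0$ for all $b$. Thus $v=[M,\xi]$ for a complex matrix $\xi$, which can be replaced by its real skew-symmetric part.
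\hfill$\Box$

\medskip
The next lemma is a version of \cite[Theorem 1]{BJ}.

\begin{lem}\label{criterion}
(i) A system with a complete family $\mathcal F$ is completely integrable in the noncommutative sense. A complete algebra of integrals is generated by $\mathcal F$ and the components of $\Phi$.

(ii) If $\mathcal F$ is also commutative, the regular level sets of these integrals are unions of tori of dimension
\begin{equation}\label{delta}
\delta=\tfrac12(\dim\g+\dim\g_M)-\dim\kk,\qquad M\in\mathcal M\ \text{generic},
\end{equation}
and the system is Liouville integrable by integrals polynomial in $(g,p)$.
\end{lem}

\noindent\emph{Proof.}
(i) We may assume that $\mathcal F$ is closed under the bracket, since enlarging $\mathcal F$ shrinks $W_M$. We have $d\Phi(g\xi,v)=\Ad_g(v-[M,\xi])$. So the common kernel of $d\Phi$ and $d\mathcal F$ consists of the vectors $(g\xi,[M,\xi])$ with $\xi\in W_M$, modulo those with $\xi\in\kk$. On such vectors \eqref{form} equals $\Lambda_M$. The kernel is therefore isotropic on a dense set, and by continuity wherever its dimension is minimal. As $\Phi$ is proper, the theorem on noncommutative integrability \cite{N,MF} applies.

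(ii) Now $W_M$ is the orthogonal complement of an isotropic subspace. When it is isotropic, it is maximal isotropic, and \eqref{delta} follows.

Fix a generic $M$ as in Lemma \ref{tangent}, and let $\mathcal O$ be its adjoint orbit, $\dim\mathcal O=2e$. For every adjoint orbit of a compact Lie group, singular or not, the argument shift method gives $e$ commuting polynomials $\varphi_1,\dots,\varphi_e$ on $\g$ whose restrictions to the orbit are independent \cite{Bo,PY}. Choose $g$ so that they are independent at $\Ad_gM$. The integrals $\mathcal F$, $\tr\Phi^{2k}$, $\varphi_i\circ\Phi$ commute. By Lemma \ref{tangent}, $d\Phi$ maps the common kernel of their differentials at $(g,M)$ into $T\mathcal O$, and hence into a subspace of dimension $e$. That kernel thus has dimension at most $e+\delta=\dim G/K$. So $\dim G/K$ of these polynomials are independent at one point, and therefore almost everywhere.
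\hfill$\Box$

\section{Integrability of magnetic geodesic flows on $V_{n,r}$}\label{sec3}

\subsection{$SO(n-2)$--invariant integrals on $so(n)$}

Let $n\ge3$. Let $G'=SO(n-2)$ be the stabilizer of $\E_1,\E_2$, let $\g'$ be its Lie algebra, and put $\mathfrak v=\g'^{\perp}$. We write
\[
M=\begin{pmatrix}\mu J& X^T\\ -X& N\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad N\in\g',
\]
where $\mu\in\R$ and $X$ is an $(n-2)\times2$ matrix. For a symmetric $2\times2$ matrix $A$ and $c,\eta\in\R$, set
\begin{equation}\label{H0}
H_0=\tfrac12\tr(AX^TX)+\tfrac12c\,(\mu-\eta)^2 .
\end{equation}
For $K=G'$ and $\varepsilon=\eta\,\E_1\wedge\E_2$ this is the Hamiltonian $H_a$ of \cite{Jo} on $(V_{n,2},\eta\,d\alpha)$, with
\[
A=\begin{pmatrix}a_1&a_4\\a_4&a_2\end{pmatrix},\qquad c=\tfrac14(a_1+a_2-2a_3).
\]
In that case $N=0$. We shall need $H_0$ for all $N$.

Given a symmetric $2\times2$ matrix $B$ and $L=\beta J$, extend both by zeros to $n\times n$ matrices and define the $G'$--invariant polynomials
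\begin{equation}\label{fk}
f_k(M)=\tr\big(BM^{2k}+LM^{2k-1}\big),\qquad k\ge1 .
\end{equation}
We have $f_1=-\mu^2\tr B-\tr(BX^TX)-2\beta\mu$ and $|M|^2-|N|^2=\mu^2+\tr X^TX$. Hence the choice
\begin{equation}\label{param}
\gamma=\tr A-c,\qquad B=A-\gamma I,\qquad \beta=-c\eta,
\end{equation}
where $I$ is the $2\times2$ identity matrix, gives
\begin{equation}\label{decomp}
H_0=-\tfrac12f_1+\tfrac12\gamma\big(|M|^2-|N|^2\big)+\tfrac12c\eta^2 .
\end{equation}

In general $B$ and $L$ do not commute. What replaces commutativity is the identity
\begin{equation}\label{key}
L\xi B=B\xi L,\qquad \xi\in so(n).
\end{equation}
It holds because only the corner $\xi_{12}J$ of $\xi$ contributes, so that both sides equal $-\beta\xi_{12}B$.

\begin{lem}\label{commute}
For all $B$ and $\beta$, the polynomials \eqref{fk} commute on $so(n)$.
\end{lem}

\noindent\emph{Proof.}
Put $R_u=(u-M)^{-1}$, $B_u=uB+L$ and $Q_u=R_uB_uR_u$. For large $u$,
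\[
F_u:=\tr(B_uR_u)=\tr B+\sum_{k\ge1}f_ku^{-2k}.
\]
We have $dF_u(v)=\tr(Q_uv)$. Since $R_u^T=-R_{-u}$ and $B_u^T=-B_{-u}$, we get $\nabla F_u=-(Q_u+Q_{-u})$. Thus $\{F_u,F_w\}$ is a constant multiple of the sum of the four terms $\tr([M,Q_{\pm u}]Q_{\pm w})$. From $[M,Q_u]=[R_u,B_u]$ and $R_uR_w=(R_u-R_w)/(w-u)$ we find
\begin{align*}
\tr([M,Q_u]Q_w)&=\frac1{w-u}\tr\big(R_u(B_uR_wB_w-B_wR_wB_u)\big)\\
&=\tr\big(R_u(LR_wB-BR_wL)\big).
\end{align*}
Adding the same expression for $-w$ replaces $R_w$ by the skew-symmetric matrix $R_w+R_{-w}$. The result vanishes by \eqref{key}.
\hfill$\Box$

\medskip
The main step is to show that there are enough of these integrals over \emph{every} $N$. Generic $N$ would not suffice, since the matrices $N$ that occur for a homogeneous space are often all singular.

\begin{lem}\label{complete}
Let $(B,\beta)\ne(0,0)$ and let $N\in\g'$ be arbitrary. For all $M$ in an open dense subset of $N+\mathfrak v$, the space
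\[
U_M=\{\xi\in\g\mid [M,\xi]\in\mathfrak v,\ \ df_k([M,\xi])=0,\ k\ge1\}
\]
is $\Lambda_M$--isotropic.
\end{lem}

\noindent\emph{Proof.}
\emph{Step 1: reduction to a dimension count.}
On $N+\mathfrak v$, let $\rho_0$ be the generic rank of the functions $\tr M^{2k}$, and let $\rho_1$ be the generic rank of the functions $\tr M^{2k}$ and $f_k$ together. Let $\iota$ be the generic codimension of $[M,\g'_N]$ in $\mathfrak v$. We claim that it suffices to prove
\begin{equation}\label{count}
\iota+\rho_0\le2\rho_1 .
\end{equation}
Indeed, by Lemma \ref{tangent}, for generic $M$ we have
\[
\dim([M,\g]\cap\mathfrak v)=\dim\mathfrak v-\rho_0,\qquad \dim[M,U_M]=\dim\mathfrak v-\rho_1 .
\]
By Lemma \ref{commute} and the $G'$--invariance of $f_k$, the space $U'=\g'_N+\Span\{\nabla f_k\}$ is isotropic and lies in $U_M$. For $\zeta\in U'$, the functional $\langle\zeta,\cdot\rangle$ on $[M,\g]\cap\mathfrak v$ depends only on $[M,\zeta]$. It vanishes for $\zeta\in\g'_N$, while the gradients $\nabla f_k$ give $\rho_1-\rho_0$ independent functionals. Therefore
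\[
\dim[M,U']\ge(\dim\mathfrak v-\iota)+(\rho_1-\rho_0).
\]
If \eqref{count} holds, then $[M,U']=[M,U_M]$, and $U_M=U'+\g_M$ is isotropic.

\smallskip
\emph{Step 2: the value of $\iota$.}
Let $\pm i\nu_1,\dots,\pm i\nu_q$ be the distinct non-zero eigenvalues of $N$, with $\nu_j>0$, and put $\nu_0=0$. Let $P_j$ be the orthogonal projector of $\CC^{n-2}$ onto $\ker(N-i\nu_j)$, let $m_j$ be its rank, and let $s_j=\min(m_j,2)$. We allow $m_0=0$. The matrix
\[
C_j=X^TP_jX,\qquad 0\le j\le q,
\]
is the Gram matrix of the two columns of $P_jX$. For generic $X$ it lies in the manifold $\mathcal C_j$ of positive semidefinite $2\times2$ matrices of rank $s_j$, real symmetric if $j=0$ and Hermitian if $j\ge1$.

The components $P_0X,\dots,P_qX$ can be prescribed independently. So $(\mu,X)\mapsto(\mu,C_0,\dots,C_q)$ is a submersion of an open dense set onto
\[
\mathcal P=\R\times\mathcal C_0\times\dots\times\mathcal C_q .
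\]
Its fibres are the orbits of the centralizer $O(m_0)\times U(m_1)\times\dots\times U(m_q)$ of $N$ in $O(n-2)$. We have $\dim\mathcal C_j=s_j+2$ for $j\ge1$, and $\dim\mathcal C_0=0,2,3$ for $s_0=0,1,2$. Hence
\begin{equation}\label{iota}
\iota=\dim\mathcal P=1+2s_0-\lfloor s_0/2\rfloor+\sum_{j=1}^q(s_j+2).
\end{equation}

\smallskip
\emph{Step 3: an upper bound for $\rho_0$.}
The upper left $2\times2$ corner of $R_u$ is the inverse of the Schur complement
\[
S(u)=uI-\mu J+X^T(u-N)^{-1}X
=uI-\mu J+\frac{C_0}u+\sum_{j=1}^q\Big(\frac{C_j}{u-i\nu_j}+\frac{\overline{C_j}}{u+i\nu_j}\Big).
\]
On $2\times2$ matrices we use the bilinear form $(C,C')=\tr C\tr C'-\tr(CC')$, for which $(C,C)=2\det C$. It is real and non-degenerate both on Hermitian and on real symmetric matrices. Put
\[
\Delta(u)=\det S(u)=\frac{\det(u-M)}{\det(u-N)},\qquad
\tau(u)=(uB+\beta J,S(u))=\Delta(u)F_u .
\]
Since $N$ is fixed, $\rho_0$ is the generic rank on $\mathcal P$ of the family $\{\Delta(u)\}$, and $\rho_1$ is that of $\{\Delta(u),\tau(u)\}$.

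As $S(-u)=-S(u)^T$, the function $\Delta(u)-u^2$ is real, rational and even. It is bounded at infinity, and its only poles are at $\pm i\nu_j$, of order at most $s_j$ ($0\le j\le q$). Counting the partial fractions in the variable $u^2$, we get
\begin{equation}\label{rho0}
\rho_0\le1+\lfloor s_0/2\rfloor+\sum_{j=1}^qs_j .
\end{equation}

\smallskip
\emph{Step 4: a lower bound for $\rho_1$.}
By \eqref{iota} and \eqref{rho0}, it remains to show that
\begin{equation}\label{rho1}
\rho_1\ge1+s_0+\sum_{j=1}^q(s_j+1).
\end{equation}
We use Laurent coefficients of $\Delta$ and $\tau$. Their differentials lie in the complex span of the forms $d\Delta(u)$, $d\tau(u)$. With $C=X^TX=C_0+2\sum_{j\ge1}\operatorname{Re}C_j$, the constant terms at infinity are
\[
\Delta_\infty=\mu^2+(I,C),\qquad \tau_\infty=-2\beta\mu+(B,C),
\]
so that $\mu\,d\tau_\infty+\beta\,d\Delta_\infty=(\mu B+\beta I,dC)$. For $j\ge1$,
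\[
\res_{i\nu_j}\tau=i(\nu_jB-i\beta J,C_j),\qquad
\res_{i\nu_j}\Delta=i(\nu_jI+i\mu J,C_j)+\dots,
\]
where the dots denote terms quadratic in $C_0,\dots,C_q$. For $j\ge0$, the coefficient of $(u-i\nu_j)^{-2}$ in $\Delta$ is $\det C_j$.

Pull the corresponding forms back by the diffeomorphism of $\mathcal P$ that multiplies all $C_j$ by $t>0$. Divide each by the appropriate power of $t$ and let $t\to0$. Up to non-zero constants, the limits are
\begin{itemize}
\item[(a)] $\mu\,d\mu$;
\item[(b)] for each $j\ge1$, the forms $d(\nu_jB-i\beta J,C_j)$ and $d(\nu_jI+i\mu J,C_j)$, and also $(C_j,dC_j)$ if $s_j=2$;
\item[(c)] the form $(\mu B+\beta I,dC)$ if $s_0\ge1$, and also $(C_0,dC_0)$ if $s_0=2$.
\end{itemize}
Their number is the right-hand side of \eqref{rho1}. Linear independence is an open condition, so it suffices to find one point of $\mathcal P$ at which these limits are independent.

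Since $(B,\beta)\ne(0,0)$, all but finitely many $\mu$ satisfy the following conditions: $\mu\ne0$, $\mu B+\beta I\ne0$, and for each $j\ge1$ the Hermitian matrices $\nu_jB-i\beta J$ and $\nu_jI+i\mu J$ span a plane. Fix such a $\mu$. Choose $C_j\in\mathcal C_j$ outside that plane. If $s_0\geq1$, choose $C_0\in\mathcal C_0$ not proportional to $\mu B+\beta I$.

If $s_j=2$, the cone $\mathcal C_j$ is open. If $s_j=1$, its tangent space at $C_j$ is the kernel of $(C_j,\cdot)$. In both cases the forms (b) with index $j$ are independent on $T\mathcal C_j$, and the forms (c) are independent on $T\mathcal C_0$. Now take a vanishing linear combination of all the forms. Restriction to $T\mathcal C_0$ shows that the forms (c) do not occur. Restriction to each $T\mathcal C_j$ then excludes the forms (b), and finally $\mu\,d\mu\ne0$. This proves \eqref{rho1}.
\hfill$\Box$

\begin{rem}[Origin of the integrals]
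For $\beta=0$, the $f_k$ are the Manakov integrals \cite{Ma} that are linear in $B$. For $B$ of rank one, $f_1$ is a Lagrange-type Hamiltonian of the symmetric pair $(so(n),so(n-1))$, cf.\ \cite{RS,Bo}. The function $F_u$ has the form of Sklyanin's transfer matrix with a boundary \cite{Sk}, and the corner of the resolvent is the classical counterpart of Olshanski's realization of the twisted Yangian in a centralizer, see \cite{Mo}. The proofs above do not depend on these theories.
\end{rem}

\subsection{Homogeneous bundles over $V_{n,2}$}\label{secB}

A closed subgroup $K\subset G'$ defines the bundle $G/K\to V_{n,2}$ with fibre $G'/K$. Given a system $(G'/K,\varepsilon',h)$ on the fibre and the Hamiltonian \eqref{H0} on the base, put
\begin{equation}\label{total}
\varepsilon=\eta\,\E_1\wedge\E_2+\varepsilon',\qquad H=H_0(\mu,X)+h(N).
\end{equation}
If $H_0$ and $h$ come from metrics, then so does $H$. Its metric restricts to the given one on the fibre and makes the projection a Riemannian submersion with horizontal space $\mathfrak v$.

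\begin{teo}\label{bundle}
Let $K\subset SO(n-2)$ be a closed subgroup, and suppose that the system $(SO(n-2)/K,\varepsilon',h)$ has a complete family $\mathcal F'$. Then, for all $A$, $c$ and $\eta$, the system \eqref{total} on $SO(n)/K$ has the complete family
\[
\mathcal F=\{f_k(M),\ \tr N^{2k}\mid k\ge1\}\cup\{f(N)\mid f\in\mathcal F'\}.
\]
Here $(B,\beta)$ is given by \eqref{param}, and is replaced by $(0,1)$ if it vanishes. In particular, the system is completely integrable in the noncommutative sense. If $\mathcal F'$ is commutative, then so is $\mathcal F$, and the system is Liouville integrable by polynomial integrals.
\end{teo}

\noindent\emph{Proof.}
The projection $M\mapsto N$ is a Poisson map, and $\mathcal M=\mathcal M'+\mathfrak v$, where $\mathcal M'=\varepsilon'+(\kk^\perp\cap\g')$. The polynomials $f_k$ and $\tr N^{2k}$ are $G'$--invariant, so they commute with every function of $N$. Together with Lemma \ref{commute} and \eqref{decomp}, this shows that $\{H,\mathcal F\}=0$ on $\mathcal M$, and that $\mathcal F$ is commutative if $\mathcal F'$ is.

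Choose $N\in\mathcal M'$ such that $W_N(\mathcal F')\subset\g'$ is isotropic and the conclusion of Lemma \ref{tangent} holds for $\mathcal M'\subset\g'$. Then choose $M\in N+\mathfrak v$ as in Lemma \ref{complete}. Such points $M$ are dense in $\mathcal M$.

Let $\xi\in W_M(\mathcal F)$, and let $v$ be the $\g'$--component of $[M,\xi]$. It is tangent to $\mathcal M'$ and is annihilated by all $d\tr N^{2k}$. Hence $v=[N,\zeta]$ for some $\zeta\in\g'$. As $d\mathcal F'$ also annihilates $v$, we have $\zeta\in W_N(\mathcal F')$. The $\g'$--component of $[M,\zeta]$ equals $v$, and $df_k([M,\zeta])=0$ by invariance. Thus $\xi-\zeta\in U_M$, and
\[
W_M(\mathcal F)\subset U_M+W_N(\mathcal F').
\]
The first summand is isotropic by Lemma \ref{complete}. The second is isotropic because $\Lambda_M$ restricts to $\Lambda_N$ on $\g'$. They are $\Lambda_M$--orthogonal because $[M,U_M]\subset\mathfrak v$. So $\mathcal F$ is complete, and Lemma \ref{criterion} applies.
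\hfill$\Box$

\medskip
Every subgroup $K$ and every invariant field on the fibre can occur.

\begin{cor}
Let $K\subset SO(n-2)$ be closed, let $\varepsilon'\in so(n-2)$ be fixed by $\Ad_K$, and let the fibre carry a normal metric, $h=\frac a2|N-\varepsilon'|^2$. Then the system \eqref{total} is completely integrable in the noncommutative sense for all $A$, $c$, $\eta$.
\end{cor}

\noindent\emph{Proof.}
The closure $T$ of $\exp(\R\varepsilon')$ is a torus that commutes with $K$. Let $\mathcal F'$ consist of all $KT$--invariant polynomials on $\g'$. They commute with $h$ and separate the orbits of the compact group $KT$ in $\mathcal M'$. So for generic $N$ we have $W_N(\mathcal F')=\kk+\mathfrak t+\g'_N$, where $\mathfrak t$ is the Lie algebra of $T$. This space is isotropic.
\hfill$\Box$

\subsection{Stiefel varieties of arbitrary rank}\label{secS}

Let $K=SO(n-r)$ be the stabilizer of $\E_1,\dots,\E_r$, and put $\ell=\lfloor r/2\rfloor$. The elements of $\g$ fixed by $K$ form $so(r)$ if $r\le n-3$, $so(r)\oplus so(2)$ if $r=n-2$, and $so(n)$ if $r=n-1$. Hence, after a constant rotation of the moving frame, \emph{every} invariant magnetic field on $V_{n,r}$ is given by
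\begin{equation}\label{normal}
\varepsilon=\sum_{j=1}^{\ell}\eta_j\,\E_{2j-1}\wedge\E_{2j}+\eta_0\,\E_{n-1}\wedge\E_n ,
\end{equation}
where $\eta_0$ can be non-zero only if $r=n-2$, or if $r=n-1$ is odd. In such a frame, let $X_j$ be the $(n-2j)\times2$ matrix with rows $(p_{2j-1,k},p_{2j,k})$, $k>2j$. Consider
\begin{equation}\label{Hr}
H=\frac12\sum_{j=1}^{\ell}\Big(\tr(A_jX_j^TX_j)+c_j\,p_{2j-1,2j}^2\Big)+\frac a2\sum_{k>r}p_{rk}^2 ,
\end{equation}
where the $A_j$ are symmetric $2\times2$ matrices and the last sum is present only for odd $r$. There are $2r$ parameters for even $r$ and $2r-1$ for odd $r$. When all $A_j$, $c_j$ and $a$ are positive, \eqref{Hr} defines an $SO(n)$--invariant Riemannian metric on $V_{n,r}$.

\begin{teo}\label{stiefel}
Let $2\le r\le n-1$, and let $\sigma_\varepsilon$ be any $SO(n)$--invariant magnetic field on $V_{n,r}$, written in the form \eqref{normal}. For all values of the parameters, the magnetic flow of \eqref{Hr} is Liouville integrable by polynomial integrals. It is also integrable in the noncommutative sense, with invariant isotropic tori of dimension
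\[
\delta=\frac{r(r+1)}2\quad(n>2r),\qquad
\delta=\frac12\Big(\binom n2+\Big\lfloor\frac n2\Big\rfloor\Big)-\binom{n-r}2\quad(n\le2r).
\]
\end{teo}

\noindent\emph{Proof.}
We show by induction on $r\geq0$ that there is a commutative complete family. If $r=0$, or if $r=1$ and $n=2$, then $\Lambda_M=0$ on $\mathcal M$ and the empty family is complete.

Let $r=1$ and $n\ge3$. Then $\varepsilon\in\kk$. A vector $[M,\xi]\in\kk^\perp$ is orthogonal to $M$ and to $\varepsilon$, hence to $p$. Since $K$ is transitive on the spheres in $\kk^\perp$, for $p\ne0$ such a vector lies in $[p,\kk]=[M,\kk]$. So $W_M(\emptyset)=\kk+\g_M$ is isotropic, and the empty family is again complete.

For $r\ge2$, the system has the form \eqref{total}. The term $j=1$ of \eqref{Hr} is $H_0$, and the other terms define a system of the same kind on the fibre $V_{n-2,r-2}$. Theorem \ref{bundle} gives the induction step, and Lemma \ref{criterion} gives integrability.

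It remains to evaluate \eqref{delta}. The space $\kk^\perp$ contains
\[
M_0=\sum_{j\le\min(r,n/2)}j\,\E_j\wedge\E_{n+1-j}.
\]
If $n\le2r$, then $M_0$ is regular, and so is $\varepsilon+tM_0$ for large $t$. Thus generically $\dim\g_M=\lfloor n/2\rfloor$. If $n>2r$, then $\mathcal M=\kk^\perp$ consists of matrices of rank at most $2r$. The minimal value of $\dim\g_M$ is then $r+\binom{n-2r}2$, attained at $M_0$. Substitution in \eqref{delta} gives the stated formulas.
\hfill$\Box$

\medskip
The complete family is explicit. For each $j\le\ell$, take the polynomials \eqref{fk} of the lower right corner of $M$ of size $n-2j+2$, with $(B,\beta)$ computed from $(A_j,c_j,\eta_j)$ as in Theorem \ref{bundle}. Add the traces of even powers of the corner of size $n-2j$. The use of a chain of subalgebras goes back to Thimm \cite{Th}; here the invariants of the subalgebras alone are not sufficient.

\begin{rem}[Rank two]
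For $r=2$ we get $\delta=3$ if $n\ge4$ and $\delta=2$ if $n=3$, and we recover \cite[Theorem 1]{Jo} for all the metrics $ds^2_a$ considered there. For $n=3$ that theorem also covers the classical Zhukovskiy--Volterra system with an arbitrary inertia operator. This system has a commutative complete family consisting of one polynomial, so it can in turn serve as the fibre in Theorem \ref{bundle}.
\end{rem}

\subsection{Sub-Riemannian magnetic geodesic flows}\label{secSR}

Theorem \ref{stiefel} does not assume that $H$ is positive definite. It therefore covers the normal magnetic geodesic flows of all sub-Riemannian structures of the form \eqref{Hr}. Here are two examples, with $a>0$ when $r$ is odd.

\begin{itemize}
\item Let $A_j>0$ and $c_j=0$. The distribution is the common kernel of the $\ell$ forms $\langle\e_{2j-1},d\e_{2j}\rangle$. It is bracket generating, since the commutator of $\E_{2j-1}\wedge\E_n$ and $\E_{2j}\wedge\E_n$ spans the missing direction $\E_{2j-1}\wedge\E_{2j}$.
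\item Let $A_j=\diag(a_j,0)$ with $a_j>0$, and let $c_j>0$. The missing directions $\E_{2j}\wedge\E_k$, $k>2j$, are spanned by the commutators of $\E_{2j-1}\wedge\E_{2j}$ and $\E_{2j-1}\wedge\E_k$.
\end{itemize}
For $r=2$ these are the structures on the distributions $\mathcal H$ and $\mathcal D_0$ treated in \cite[Theorem 2]{Jo}.

\subsection{$r=n-1$ and a rigid body with a gyrostat in $\R^n$}\label{secZV}

A free rigid body with a fixed point, mass tensor $\Theta$ and gyrostatic momentum $\varepsilon$ moves on $V_{n,n-1}=SO(n)$ according to the equations (see \cite{DGJ26a})
\begin{equation}\label{ZV}
\dot p=[p+\varepsilon,\Omega],\qquad \dot g=g\Omega,\qquad p=\Theta\Omega+\Omega\Theta .
\end{equation}
Assume that
\begin{equation}\label{mass}
\Theta=\diag(\theta_1,\theta_2,\theta_3,\dots,\theta_3)>0,\qquad
\varepsilon=\eta\,\E_1\wedge\E_2+\varepsilon',\quad \varepsilon'\in so(n-2).
\end{equation}
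This is the system \eqref{total} with
\[
A=\diag\Big(\frac1{\theta_1+\theta_3},\frac1{\theta_2+\theta_3}\Big),\qquad
c=\frac1{\theta_1+\theta_2},\qquad h=\frac{|N-\varepsilon'|^2}{4\theta_3}.
\]

\begin{prp}\label{gyrostat}
The system \eqref{ZV}, \eqref{mass} is Liouville integrable for all $\eta$ and $\varepsilon'$. With $M=p+\varepsilon$ and the notation \eqref{param}, it implies the Lax equation $\dot{\mathcal L}(\lambda)=[\mathcal L(\lambda),\mathcal A(\lambda)]$, where
\[
\mathcal L(\lambda)=(\lambda+B)^{-1}(\lambda M-L),\qquad
\mathcal A(\lambda)=M(\lambda+B)+\nabla h(N)-\gamma N .
\]
\end{prp}

\noindent\emph{Proof.}
A rotation in $SO(n-2)$ preserves $\Theta$ and brings $\varepsilon$ to the form \eqref{normal}, so Theorem \ref{stiefel} applies. Put $\Omega'=\nabla h(N)-\gamma N\in\g'$. By \eqref{euler} and \eqref{decomp},
\[
\dot M=[M^2,B]+[M,L]+[M,\Omega'].
\]
Since $\Omega'$ commutes with $B$ and $L$, we have
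\[
(\lambda+B)[\mathcal L,\mathcal A]=\lambda\big([M^2,B]+[M,L]+[M,\Omega']\big)+BML-LMB .
\]
The last two terms cancel by \eqref{key}.
\hfill$\Box$

\medskip
If $\eta(\theta_1-\theta_2)\ne0$, then $[\varepsilon,\Theta]\ne0$, and the system is not covered by \cite[Theorem 6.1]{DGJ26a}. For $n=3$ it is the asymmetric Zhukovskiy--Volterra gyrostat with the rotor along a principal axis.

\section{Non-integrability on $V_{n,r}$ for $r\ge3$}\label{sec4}

In this section $3\le r\le n-1$, $K=SO(n-r)$ and $d=\dim V_{n,r}$. We call a flow on $T^*V_{n,r}$ \emph{polynomially integrable} if it has $d$ functionally independent commuting integrals that are polynomial in momenta, with smooth coefficients.

Let $\mathcal R$ be the algebra of complex functions on $T^*V_{n,r}$ that are polynomial in the entries of $(g,p)$. It is the algebra of regular functions on the smooth irreducible affine variety $T^*(G^\CC/K^\CC)$. Thus it has no zero divisors, and functional and algebraic independence coincide in it.

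\begin{lem}\label{algebraic}
For an invariant metric and an invariant magnetic field, every integral polynomial in momenta belongs to $\mathcal R$.
\end{lem}

\noindent\emph{Proof.}
The leading part of such an integral is a Killing tensor, and the Killing tensors of a given degree on a connected Riemannian manifold form a finite-dimensional space. So the integrals of degree at most $k$ form a finite-dimensional $G$--invariant space. Their coefficients are then matrix coefficients of finite-dimensional representations of $SO(n)$, that is, polynomials in $g$.
\hfill$\Box$

\subsection{An explicit metric}

Split $\R^n=\R^3\oplus\R^{n-3}$ and write
\[
p=\begin{pmatrix}\hat m&Y\\-Y^T&Z\end{pmatrix},\qquad m\in\R^3,\quad \hat m\,x=m\times x .
\]
For $\kappa>1$ the Hamiltonian
\begin{equation}\label{Hk}
H_\kappa=\frac\kappa2|p|^2+m_1m_2+\frac12\tr(Y^TDY),\qquad D=\diag\Big(1,1,\frac34\Big),
\end{equation}
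defines an invariant Riemannian metric on $V_{n,r}$.

We use the theorem of Morales-Ruiz and Ramis \cite{MR}: if a holomorphic Hamiltonian system with $d$ degrees of freedom has $d$ commuting meromorphic integrals near a non-stationary integral curve, functionally independent but not necessarily on the curve itself, then the identity component of the differential Galois group of the variational equation along the curve is abelian. The Galois group is algebraic and contains the monodromy group. So the monodromy group then has an abelian subgroup of finite index.

\begin{lem}\label{example}
For $\varepsilon=0$, the flow of $H_\kappa$ does not have $d$ independent commuting integrals in $\mathcal R$.
\end{lem}

\noindent\emph{Proof.}
Put $w=(m_2,m_1,0)$. The upper right block of the Euler equation \eqref{euler} reads
\begin{equation}\label{Yeq}
\dot Y=\hat mDY-\hat wY-DYZ .
\end{equation}
The subspace $Y=0$, $Z=0$ is invariant, and on it $\dot m=m\times w$. This equation has the solution
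\[
m(t)=(0,\sech t,-\tanh t),\qquad w(t)=\sech t\;\E_1,
\]
which is holomorphic on $\Gamma=\CC\setminus(\frac{\pi i}2+\pi i\mathbb Z)$. The vectors $\E_1$, $m$ and $b=m\times\E_1$ form an orthonormal frame, and each satisfies $\dot x=-w\times x$. Let $R(t)$ be the rotation that takes this frame at time $t$ to its value at $t=0$. Then $R^{-1}\dot R=\hat w$, and
\[
g(t)=\exp(\kappa t\,\hat m(0))\,R(t)\in SO(3,\CC)\subset G^\CC
\]
solves $\dot g=g(\kappa\hat m+\hat w)=g\Omega$. We have obtained a solution on $T^*(G^\CC/K^\CC)$ that is single-valued on $\Gamma$.

Since $K$ fixes $p(t)$, the variation of $p$ is well defined along this solution. By \eqref{Yeq}, the first column $y$ of the variation of $Y$ satisfies the closed equation
\[
\dot y=m\times Dy-w\times y ,
\]
which is therefore a quotient of the variational equation. We have $m\times D\E_1=b$ and $m\times Db=-\langle Db,b\rangle\E_1$, where $\langle Db,b\rangle=1-\frac14\sech^2t$. So $y=\dot q\,\E_1+q\,b$ is a solution whenever
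\begin{equation}\label{PT}
\ddot q+\big(1-\tfrac14\sech^2t\big)q=0 .
\end{equation}
The monodromy group of \eqref{PT} on $\Gamma$ is thus a homomorphic image of that of the variational equation. It suffices to show that it has no abelian subgroup of finite index.

The map $z=\tanh t$ is a regular covering $\Gamma\to\CC\setminus\{\pm1\}$. It takes \eqref{PT} to the Legendre equation
\[
\frac d{dz}\Big((1-z^2)\frac{dq}{dz}\Big)+\Big(\frac1{1-z^2}-\frac14\Big)q=0 ,
\]
with exponents $\pm i/2$ at each of the points $z=\pm1$, and the double exponent $1/2$ at infinity. The monodromy of this equation is irreducible. Otherwise there would be a solution equal to $(z-1)^{\pm i/2}(z+1)^{\pm i/2}$ times a polynomial, for some choice of the two signs, and its exponent at infinity would have an integer real part.

Because the exponent at infinity is double, the local monodromy $T_\infty$ is a non-trivial Jordan block with eigenvalue $-1$. By irreducibility, some conjugate $T'$ of $T_\infty$ in the monodromy group has a different eigenline. No non-zero powers of $T_\infty$ and $T'$ commute. Finally, a small loop around a pole of $\tanh t$ is mapped to a simple loop around $z=\infty$. As the covering is regular, both $T_\infty$ and $T'$ belong to the monodromy group of \eqref{PT} on $\Gamma$. This group therefore has no abelian subgroup of finite index.
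\hfill$\Box$

\subsection{Generic invariant metrics}\label{secG}

The bracket of the form $\omega+\sigma_{s\varepsilon}$ is $\{\cdot,\cdot\}_{s\varepsilon}=\{\cdot,\cdot\}_0+s\{\cdot,\cdot\}'$, where $\{\cdot,\cdot\}'$ is the magnetic term of $\sigma_\varepsilon$. So it makes sense for a formal parameter $s$. The next lemma says that integrability passes to limits. Its proof is the classical argument of Poincar\'e and Ziglin, cf.\ \cite{Zi}.

\begin{lem}\label{limit}
Suppose that $H,F_1,\dots,F_d\in\mathcal R\otimes\CC[[s]]$ commute with respect to $\{\cdot,\cdot\}_{s\varepsilon}$ and that $dF_1\wedge\dots\wedge dF_d\ne0$, where $s$ is treated as a constant. Then $H|_{s=0}$ has $d$ independent commuting integrals in $\mathcal R$ with respect to $\{\cdot,\cdot\}_0$.
\end{lem}

\noindent\emph{Proof.}
We use induction on the order in $s$ of $dF_1\wedge\dots\wedge dF_d$. If the order is zero, take $F_i^0=F_i|_{s=0}$. Otherwise the $F_i^0$ are algebraically dependent. Let $\Pi(F_1^0,\dots,F_d^0)=0$ be a non-trivial relation of minimal degree. We may assume that $\partial_1\Pi\ne0$, and then $\partial_1\Pi(F^0)\ne0$ by minimality. Replace $F_1$ by $\Pi(F_1,\dots,F_d)/s\in\mathcal R\otimes\CC[[s]]$. The commutation relations are preserved. The exterior product is multiplied by $\partial_1\Pi(F)/s$, so its order drops by one.
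\hfill$\Box$

\medskip
We identify invariant metrics with their Hamiltonians. These form an open cone in the space $\mathcal Q$ of $K$--invariant quadratic forms on $\kk^\perp$.

\begin{teo}\label{generic}
Let $3\le r\le n-1$. Let $\mathcal I\subset\mathcal Q$ be the set of $SO(n)$--invariant metrics on $V_{n,r}$ whose magnetic geodesic flow is polynomially integrable for at least one invariant magnetic field, the zero field included. Then $\mathcal I$ does not contain the metrics \eqref{Hk}, and it lies in a countable union of proper algebraic subsets of $\mathcal Q$. In particular, $\mathcal I$ is meagre and has measure zero.
\end{teo}

\noindent\emph{Proof.}
We first remove the magnetic field. Let $H\in\mathcal I$ have independent commuting integrals $F_1,\dots,F_d$ for the field $\sigma_\varepsilon$. They lie in $\mathcal R$ by Lemma \ref{algebraic}. The map $p\mapsto p/s$ pulls $\omega+\sigma_\varepsilon$ back to $s^{-1}(\omega+\sigma_{s\varepsilon})$, and $H$ back to $s^{-2}H$. So $H$ and the functions $s^{\deg_pF_i}F_i(g,p/s)$ satisfy the hypotheses of Lemma \ref{limit}. Hence $H$ has $d$ independent commuting integrals in $\mathcal R$ for the zero field. By Lemma \ref{example}, $H_\kappa\notin\mathcal I$.

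Write $\mathcal R$ as an increasing union of finite-dimensional subspaces $\mathcal R_k$. Let $\mathcal Z_k\subset\mathcal Q^\CC\times\mathcal R_k^d$ be the set of tuples $(H,F_1,\dots,F_d)$ that commute for $\{\cdot,\cdot\}_0$ and satisfy $dF_1\wedge\dots\wedge dF_d\ne0$. It is locally closed in the Zariski topology. Let $\mathcal I_k$ be the Zariski closure of its projection to $\mathcal Q^\CC$. We have shown that $\mathcal I\subset\bigcup_k\mathcal I_k$.

Suppose that $H_\kappa\in\mathcal I_k$. Let $\overline{\mathcal Z}_k$ be the closure of $\mathcal Z_k$ in the product of $\mathcal Q^\CC$ with the projective completion of $\mathcal R_k^d$. The projection of this product to $\mathcal Q^\CC$ is closed, so some point of $\overline{\mathcal Z}_k$ lies over $H_\kappa$. By Lemma \ref{example} this point is not in $\mathcal Z_k$. Take an irreducible curve in $\overline{\mathcal Z}_k$ that passes through it and meets $\mathcal Z_k$, and parametrize a branch of the curve by $s$. We obtain
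\[
(H(s),F_1(s),\dots,F_d(s))\in\mathcal Z_k\qquad\text{for small } s\ne0,
\]
where $H(s)$ is holomorphic, $H(0)=H_\kappa$, and the $F_i(s)$ are meromorphic. Multiply the $F_i(s)$ by powers of $s$ to remove their poles, and apply Lemma \ref{limit} with $\varepsilon=0$. The conclusion contradicts Lemma \ref{example}.

Thus each $\mathcal I_k$ is a proper algebraic subset of $\mathcal Q^\CC$, and $\mathcal I_k\cap\mathcal Q$ is a proper algebraic subset of $\mathcal Q$.
\hfill$\Box$

\begin{rem}[Sharpness]
Theorems \ref{stiefel} and \ref{generic} concern the same class of integrals. Theorem \ref{generic} shows that the statement of \cite{Jo} about all invariant metrics is false in this class for every $r\ge3$. In particular, the base $V_{n,2}$ in Theorem \ref{bundle} cannot be replaced by a Stiefel variety of higher rank with an arbitrary invariant metric. Earlier negative results for homogeneous metrics include the examples with positive topological entropy of Butler and Paternain \cite{BP}.
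\end{rem}

\begin{thebibliography}{99}

\bibitem{Bo} A. V. Bolsinov, Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution, \emph{Math. USSR-Izv.} \textbf{38} (1992), 69--90.

\bibitem{BJ} A. V. Bolsinov, B. Jovanovi\'c, Magnetic flows on homogeneous spaces, \emph{Comment. Math. Helv.} \textbf{83} (2008), 679--700; arXiv:math-ph/0609005.

\bibitem{BP} L. T. Butler, G. P. Paternain, Collective geodesic flows, \emph{Ann. Inst. Fourier} \textbf{53} (2003), 265--308.

\bibitem{DGJ09} V. Dragovi\'c, B. Gaji\'c, B. Jovanovi\'c, Singular Manakov flows and geodesic flows on homogeneous spaces of $SO(n)$, \emph{Transform. Groups} \textbf{14} (2009), 513--530; arXiv:0901.2444.

\bibitem{DGJ15} V. Dragovi\'c, B. Gaji\'c, B. Jovanovi\'c, On the completeness of the Manakov integrals, arXiv:1504.07221.

\bibitem{DGJ26a} V. Dragovi\'c, B. Gaji\'c, B. Jovanovi\'c, Heavy rigid body with a gyroscope in $\R^n$, arXiv:2601.03965.

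\bibitem{DGJ26b} V. Dragovi\'c, B. Gaji\'c, B. Jovanovi\'c, The Zhukovskiy--Volterra gyroscope: geometry and reduction, arXiv:2611.07789.

\bibitem{FJ} Yu. N. Fedorov, B. Jovanovi\'c, Geodesic flows and Neumann systems on Stiefel varieties: geometry and integrability, \emph{Math. Z.} \textbf{270} (2012), 659--698.

\bibitem{JMM} K. Jiang, G. Ma, I. Marquette, J. Zhang, Y.-Z. Zhang, Poisson centralisers and polynomial superintegrability for magnetic geodesic flows on reductive homogeneous spaces, arXiv:2601.01369.

\bibitem{Jo} B. Jovanovi\'c, Contact magnetic geodesic and sub-Riemannian flows on $V_{n,2}$ and integrable cases of a heavy rigid body with a gyrostat, \emph{Regul. Chaotic Dyn.} \textbf{30} (2025), 799--818; arXiv:2506.13101.

\bibitem{Ma} S. V. Manakov, Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body, \emph{Funct. Anal. Appl.} \textbf{10} (1976), 328--329.

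\bibitem{MF} A. S. Mishchenko, A. T. Fomenko, Generalized Liouville method of integration of Hamiltonian systems, \emph{Funct. Anal. Appl.} \textbf{12} (1978), 113--121.

\bibitem{Mo} A. Molev, \emph{Yangians and Classical Lie Algebras}, Amer. Math. Soc., 2007.

\bibitem{MR} J. J. Morales-Ruiz, J.-P. Ramis, Galoisian obstructions to integrability of Hamiltonian systems, \emph{Methods Appl. Anal.} \textbf{8} (2001), 33--96.

\bibitem{My} I. V. Mykytyuk, Integrability of geodesic flows for metrics on suborbits of the adjoint orbits of compact groups, arXiv:1402.6526.

\bibitem{N} N. N. Nekhoroshev, Action-angle variables and their generalizations, \emph{Trans. Moscow Math. Soc.} \textbf{26} (1972), 180--198.

\bibitem{PY} D. I. Panyushev, O. S. Yakimova, Poisson-commutative subalgebras and complete integrability on non-regular coadjoint orbits and flag varieties, arXiv:1902.09221.

\bibitem{RS} A. G. Reyman, M. A. Semenov-Tian-Shansky, Group-theoretical methods in the theory of finite-dimensional integrable systems, in \emph{Dynamical Systems VII}, Springer, 1994.

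\bibitem{Sk} E. K. Sklyanin, Boundary conditions for integrable equations, \emph{Funct. Anal. Appl.} \textbf{21} (1987), 164--166.

\bibitem{Th} A. Thimm, Integrable geodesic flows on homogeneous spaces, \emph{Ergodic Theory Dynam. Systems} \textbf{1} (1981), 495--517.

\bibitem{Zi} S. L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I, \emph{Funct. Anal. Appl.} \textbf{16} (1982), 181--189.

\end{thebibliography}

\end{document}
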